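\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\vskip4pt\noindent\textbf{\emph{Step #1}}.}

\begin{document}
\title[An elementary proof of McLeod's inequality]{An Elementary Proof of McLeod's Inequality\\
for Complete Homogeneous Symmetric Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the complete homogeneous symmetric polynomials
$h_k$ satisfy McLeod's inequality: $(h_{\ell+r}/h_\ell)^{1/r}$ is subadditive
on the nonnegative orthant whenever $\ell\ge0$ and $r\ge1$. This 1959
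conjecture was recently settled by Sra, using queuing theory, tensorization,
and a discrete Poincar\'e inequality. Our argument needs only calculus and two
standard identities for $h_k$. An induction shows that $h_k/h_{k-1}$ is convex,
and a telescoping sum of nonnegative terms then gives the general case.
\end{abstract}
\maketitle

\section{Introduction}
Let $h_k$ denote the sum of all monomials of degree $k$ in
$x=(x_1,\dots,x_n)$, that is,
\[
 h_k(x):=\sum_{q_1+\dots+q_n=k}x_1^{q_1}\cdots x_n^{q_n},\qquad k\ge0,
\]
where the $q_i$ are nonnegative integers. \citet{mcleod1959} conjectured the
following inequality for these complete homogeneous symmetric polynomials, and
\citet{sra2026} recently proved it. We give a simpler proof.

\begin{theorem}[McLeod's inequality]\label{thm:main}
Let $n,r\ge1$ and $\ell\ge0$ be integers. Put
\[
 G_{\ell,r}(x)=\left(\frac{h_{\ell+r}(x)}{h_\ell(x)}\right)^{1/r}
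 \quad\text{for }x\in\reals_+^n\setminus\{0\},\qquad G_{\ell,r}(0)=0.
\]
Then $G_{\ell,r}$ is convex on $\reals_+^n$. By homogeneity, this amounts to
\begin{equation}\label{eq:subadd}
 G_{\ell,r}(x+y)\le G_{\ell,r}(x)+G_{\ell,r}(y)\qquad\text{for all }x,y\in\reals_+^n.
\end{equation}
\end{theorem}

The case $\ell=0$ goes back to McLeod, and $\ell=1$ to \citet{baston1978}.
Sra's proof of the full statement has two stages. He first obtains
$\rho_k=h_k/h_{k-1}$ as an almost-sure limit of convex functions, the normalized
completion times of a closed queuing network. He then passes to $G_{\ell,r}$ by
adjoining auxiliary variables, letting their number tend to infinity, and
applying a weighted Poincar\'e inequality. We keep his division into two stages
and replace the argument in each. The new proof also identifies when equality
holds in~\eqref{eq:subadd} (Section~\ref{sec:equality}).

\subsection{Overview of the proof strategy}
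Write $D_v$ for differentiation along a constant vector $v$, and let
$\one=(1,\dots,1)$. Two standard identities, valid for $k\ge1$, drive the
proof.

\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \emph{Deleting a variable.} For $n\ge2$, sorting the monomials by whether
they contain $x_n$ gives
\begin{equation}\label{eq:delete}
 h_k(x)=h_k(x_1,\dots,x_{n-1})+x_nh_{k-1}(x).
\end{equation}
\item \emph{Translating all variables.} A monomial $x_1^{q_1}\cdots x_n^{q_n}$
of degree $k-1$ occurs in $\sum_i\partial_ih_k$ with coefficient
$\sum_i(q_i+1)$, so
\begin{equation}\label{eq:translate}
 D_\one h_k=(n+k-1)\,h_{k-1}.
\end{equation}
\end{enumerate}

Identity~\eqref{eq:delete} sets up an induction for $\rho_k$, in the spirit of
the treatment of elementary symmetric ratios by \citet{marcus1957}.
Differentiating the resulting recurrence twice leaves one term of unknown sign.
By~\eqref{eq:translate}, that term can be expressed through the Hessian of
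$\rho_k$ itself, and we absorb it by completing a square
(Section~\ref{sec:ratios}).

For general $r$ we must compare the second derivatives of $\log h_\ell$ and
$\log h_{\ell+r}$. We do so one degree at a time, adding a multiple of $\one$ to
the direction at each step so that the first derivative stays fixed
(Section~\ref{sec:general}). The idea of probing the Hessian of $\rho_k$ with a
degree-lowering direction is due to \citet[Section~3.2]{sra2026}, who builds one
from auxiliary variables. Identity~\eqref{eq:translate} provides such a
direction within the original $n$ variables.

\section{Convexity of the ratios $h_k/h_{k-1}$}\label{sec:ratios}
Two consequences of homogeneity will be used throughout. Each $G=G_{\ell,r}$,
including $\rho_k=G_{k-1,1}$, is continuous on $\reals_+^n\setminus\{0\}$ and
homogeneous of degree one, hence also continuous at $0$. So convexity and
monotonicity need only be checked on the open orthant $\reals_{++}^n$. There,
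differentiating Euler's identity gives $\nabla^2G(x)\,x=0$, and therefore
\begin{equation}\label{eq:radial}
 D_{v+tx}^2G(x)=D_v^2G(x)\qquad(v\in\reals^n,\ t\in\reals).
\end{equation}
Here and below, a direction chosen in terms of the base point $x$ is held
constant when we differentiate.

\begin{theorem}[The case $r=1$]\label{thm:ratio}
Let $n,k\ge1$. On $\reals_+^n$, the ratio $\rho_k$ is nondecreasing in each
variable and convex.
\end{theorem}

This is Theorem~2.1 of \citet{sra2026}, who notes that the monotonicity also
follows from a result of \citet[Proposition~8.1]{khare2021} on Schur
polynomials. Besides the queuing proof, his Appendix~B gives a Hessian proof
for $k\le4$. The induction below proves both assertions in every degree.

\subsection{The inductive proof}
We first derive the recurrence, then differentiate it, and finally complete the
square.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:ratio}}]
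We induct on $n+k$. If $n=1$ or $k=1$, then $\rho_k=x_1+\dots+x_n$ and both
claims hold. Let $n,k\ge2$, and write
\[
 z=x_n,\qquad R=\rho_k(x),\qquad S=\rho_{k-1}(x),\qquad
 P=\rho_k(x_1,\dots,x_{n-1}).
\]
By induction, $S$ and $P$ are convex and nondecreasing in each variable.

\step{1} We start with monotonicity. On $\reals_{++}^n$,
identity~\eqref{eq:delete} in degree $k-1$ gives
\[
 1-\frac zS=\frac{h_{k-1}(x_1,\dots,x_{n-1})}{h_{k-1}(x)}>0.
\]
Dividing~\eqref{eq:delete} in degree $k$ by $h_{k-1}(x)$ therefore yields
\begin{equation}\label{eq:recurrence}
 R=z+P\Bigl(1-\frac zS\Bigr).
\end{equation}
Both factors of the product are positive and nondecreasing in $x_1$. Thus $R$
is nondecreasing in $x_1$, and by symmetry in every variable. In particular
$R\ge P$, since $P$ is the value of $R$ at $z=0$.

\step{2} We next bound the second derivative of $R$. Fix $x\in\reals_{++}^n$;
by symmetry we may assume that $z$ is a largest coordinate of $x$. Let $v$ lie
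in $V=\{v\in\reals^n:v_n=0\}$, and denote $D_v$ by a prime, so that $z'=0$.
Put $T=R/S$ and $U=P/S$. Then $T\ge U>0$, and
\[
 P=SU,\qquad R=z+(S-z)U.
\]
Differentiate these two equations twice:
\[
 P''=US''+2S'U'+SU'',\qquad R''=US''+2S'U'+(S-z)U''.
\]
Eliminating $U''$ and using $P'',S''\ge0$, we obtain
\begin{equation}\label{eq:second}
 SR''=(S-z)P''+zUS''+2zS'U'\ge2zS'U'.
\end{equation}
Differentiating $z+(S-z)U=ST$ once gives $(S-z)U'=ST'+(T-U)S'$. Since
$T\ge U$, multiplication by $S'$ shows that $(S-z)S'U'\ge SS'T'$. Hence
\begin{equation}\label{eq:lower}
 R''\ge\frac{2z}{S-z}\,S'T'.
\end{equation}

\step{3} It remains to absorb the right side of~\eqref{eq:lower}. Let $Q$ be
the Hessian of $R$ at $x$, viewed as a symmetric bilinear form, and let
$c=n+k-2>0$. By~\eqref{eq:translate} and the quotient rule,
\[
 D_\one R=(c+1)-c\,\frac{h_kh_{k-2}}{h_{k-1}^2}=(c+1)-cT,
 \qquad\text{so}\qquad Q(\one,v)=-cT'.
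\]
The vector $\xi=z\one-x$ belongs to $V$, and $Q(\xi,v)=-czT'$ because
$Q(x,\cdot)=0$. We can thus rewrite~\eqref{eq:lower} as
\begin{equation}\label{eq:self}
 Q(v,v)+2b(v)\,Q(\xi,v)\ge0\quad\text{for all }v\in V,
 \qquad\text{where}\quad b(v)=\frac{D_vS}{c\,(S-z)}.
\end{equation}
The form $b$ is linear. Moreover $b(\xi)\ge0$, because $S$ is nondecreasing and
our choice of $z$ makes every coordinate of $\xi$ nonnegative. Taking $v=\xi$
in~\eqref{eq:self} gives $(1+2b(\xi))\,Q(\xi,\xi)\ge0$, so $Q(\xi,\xi)\ge0$.
Adding $b(v)^2Q(\xi,\xi)$ to~\eqref{eq:self} now completes the square:
\begin{equation}\label{eq:square}
 Q\bigl(v+b(v)\xi,\;v+b(v)\xi\bigr)\ge0\qquad\text{for all }v\in V.
\end{equation}
Every $w\in V$ has the form $v+b(v)\xi$: take $v=w-b(w)\xi/(1+b(\xi))$. So $Q$
is positive semidefinite on $V$, and by~\eqref{eq:radial} on
$V+\reals x=\reals^n$. This closes the induction.
\end{proof}

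\noindent\textbf{Note}. The passage from~\eqref{eq:self} to $Q\succeq0$ is a
special case of Lyapunov's classical principle that $A^\top Q+QA\succeq0$ forces
$Q\succeq0$ when the eigenvalues of $A$ have positive real part. Here
$Av=v+2b(v)\xi$.

\section{The proof of Theorem~\ref{thm:main}: shifted directions and telescoping}
\label{sec:general}
Fix $x\in\reals_{++}^n$; all derivatives in this section are evaluated at $x$.
Set
\[
 L_k=\log h_k,\qquad \varphi_k=D_\one L_k\qquad(k\ge0).
\]
Then $\varphi_0=0$. For $k\ge1$, identity~\eqref{eq:translate} says that
$\varphi_k=(n+k-1)/\rho_k>0$ on all of $\reals_{++}^n$, and differentiating
gives
\begin{equation}\label{eq:mixed}
 D_vD_\one L_k=-\varphi_k\,D_v\log\rho_k\qquad(v\in\reals^n).
\end{equation}

\subsection{Shifted directions}
Formula~\eqref{eq:mixed} tells us how a second derivative of $L_k$ changes when
its direction is shifted along $\one$. The useful shift is the one that matches
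the first derivatives in two neighboring degrees.

\begin{lemma}[One-step comparison]\label{lem:step}
Let $k\ge1$. Suppose that $u,w\in\reals^n$ satisfy $u-w=\delta\one$ for some
$\delta\in\reals$, and that $D_uL_{k-1}=D_wL_k$. Then
\begin{equation}\label{eq:step}
 D_w^2L_k-D_u^2L_{k-1}
 =\frac{D_u^2\rho_k}{\rho_k}+\delta^2\varphi_{k-1}\varphi_k.
\end{equation}
\end{lemma}

\begin{proof}
Since $\log\rho_k=L_k-L_{k-1}$, the hypotheses give
\[
 D_u\log\rho_k=D_{u-w}L_k=\delta\varphi_k,\qquad
 D_w\log\rho_k=D_{u-w}L_{k-1}=\delta\varphi_{k-1}.
\]
From the first of these,
\[
 D_u^2L_k-D_u^2L_{k-1}=D_u^2\log\rho_k
 =\frac{D_u^2\rho_k}{\rho_k}-\delta^2\varphi_k^2.
\]
From both of them and~\eqref{eq:mixed},
\[
 D_w^2L_k-D_u^2L_k=-\delta\,D_{u+w}D_\one L_k
 =\delta\varphi_k\,D_{u+w}\log\rho_k
 =\delta^2\varphi_k(\varphi_k+\varphi_{k-1}).
\]
The sum of the last two displays is~\eqref{eq:step}.
\end{proof}

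\subsection{A telescoping sum}
We now chain these comparisons from degree $\ell$ to degree $\ell+r$. The choice
of shifts is a version of the ground-state substitution familiar from discrete
Hardy inequalities, with $\varphi_k$ as the positive sequence.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Write $G=G_{\ell,r}$ and $m=\ell+r$, so that $r\log G=L_m-L_\ell$. We must show
that $D_v^2G\ge0$ for each $v\in\reals^n$. Since $D_xG=G$,
equation~\eqref{eq:radial} lets us replace $v$ by $v-(D_vG/G)\,x$ and so assume
that $D_vG=0$. Then $D_vL_\ell$ and $D_vL_m$ have a common value $\gamma$.
Define
\[
 v^{(\ell)}=v^{(m)}=v,\qquad
 v^{(k)}=v+\frac{\gamma-D_vL_k}{\varphi_k}\,\one\quad\text{for }\ell<k<m.
\]
Thus $D_{v^{(k)}}L_k=\gamma$ for all $\ell\le k\le m$, and
$v^{(k-1)}-v^{(k)}=\delta_k\one$ for some real numbers $\delta_k$. Apply
Lemma~\ref{lem:step} with $u=v^{(k-1)}$ and $w=v^{(k)}$, and sum over $k$.
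Because $D_vG=0$, the result is
\begin{equation}\label{eq:telescope}
 \frac{r\,D_v^2G}{G}=D_v^2L_m-D_v^2L_\ell
 =\sum_{k=\ell+1}^{m}\left(\frac{D_{v^{(k-1)}}^2\rho_k}{\rho_k}
   +\delta_k^2\varphi_{k-1}\varphi_k\right).
\end{equation}
Every summand is nonnegative by Theorem~\ref{thm:ratio}, so $G$ is convex.
\end{proof}

\section{Minor Extension to the Equality Case}\label{sec:equality}
The proof of Theorem~\ref{thm:main} is complete, and little more is needed to
decide when~\eqref{eq:subadd} is strict. We exclude $G_{0,1}=h_1$, which is
linear.

\begin{corollary}[Equality case]
Suppose that $\ell+r\ge2$. Equality holds in~\eqref{eq:subadd} if and only if
$x$ and $y$ are linearly dependent.
\end{corollary}

\begin{proof}
We first show, by induction on $k\ge2$, that $D_v^2\rho_k(x)>0$ whenever
$x\in\reals_{++}^n$ and $v\notin\reals x$. For $k=2$, use~\eqref{eq:radial} to
arrange that $\sum_iv_i=0$. Since $2\rho_2=h_1+\sum_ix_i^2/h_1$, we get
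$D_v^2\rho_2=\sum_iv_i^2/h_1>0$. For $k\ge3$, the term $zUS''$ discarded
in~\eqref{eq:second} is positive for every nonzero $v\in V$.
Inequalities~\eqref{eq:second}--\eqref{eq:square} are then strict for such $v$,
so $Q$ is positive definite on $V$, and~\eqref{eq:radial} gives the claim.

It follows that $D_v^2G_{\ell,r}(x)>0$ for the same $x$ and $v$. Indeed,
consider the summand with $k=m\ge2$ in~\eqref{eq:telescope}. If $\delta_m\ne0$,
its second term is positive. If $\delta_m=0$, then
$v^{(m-1)}=v\notin\reals x$ and its first term is positive.

Now let $x,y\in\reals_+^n$ be linearly independent, and delete the coordinates
at which both vanish. The open segment from $x$ to $y$ then lies in the open
orthant, and $y-x$ is not a multiple of any of its points. So $G_{\ell,r}$ is
strictly convex on this segment, and~\eqref{eq:subadd} is strict. For dependent
$x$ and $y$, homogeneity gives equality.
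\end{proof}

\section*{AI usage}
This note and its proofs were produced by an AI assistant (Claude), starting
from the paper of \citet{sra2026}. No computer algebra system or proof
assistant was used to check them.

\end{document}
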